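\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{{\mbox{\,$\blacksquare$}\par\medskip}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\allowdisplaybreaks

\begin{document}

\title{Age-Minimal Thresholds for Finite-Battery Energy Harvesting Sensors: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

%============
\begin{abstract}
A sensor stores Poisson energy arrivals in a battery of {\it finite} size, and spends one unit of energy on each status update. It must choose its update times {\it online} so as to minimize the long term average {\it age of information} (AoI). Arafa, Yang, Ulukus and Poor showed that the solution is a renewal policy with energy-dependent {\it thresholds}, both when an arrival fills the battery and when it adds one unit. The thresholds decrease with the stored energy, they are explicit functions of the optimal AoI, and the smallest of them equals the optimal AoI. A short and self-contained proof of this theorem is given. It rests on a {\it balance equation}: the mean time until the next update from one battery level equals the threshold of the next higher level, plus a correction for battery overflow. This equation gives the thresholds in closed form and forces them to be ordered. It also yields an identity that writes the excess age of any policy as a penalty for updating late plus a penalty for updating early. One argument covers both recharging models, every battery size, and all online policies, with no moment condition. It also covers energy arrivals of random size.
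\end{abstract}

%============
\section{Introduction}

A monitor that tracks a physical process needs recent measurements. The {\it age of information} (AoI), which is the age of the newest measurement that the monitor holds, quantifies this need \cite{survey}. A sensor that lives on harvested energy faces a tradeoff in keeping the AoI low. Spending energy early may leave it silent through a long gap between arrivals, while saving energy may waste the next arrival on a full battery. This paper gives a short derivation of the policy that resolves this tradeoff.

The study of AoI under energy harvesting goes back to \cite{yates,bacinoglu-ita}. For Poisson arrivals and instantaneous updates, the optimal threshold of a unit battery is found in \cite{wu,bacinoglu-unit}. Arafa, Yang, Ulukus and Poor \cite{arafa}, building on \cite{arafa-rbr,arafa-ibr}, treat finite batteries under a {\it random battery recharge} (RBR) model and an {\it incremental battery recharge} (IBR) model. For each model they reduce the class of uniformly bounded policies to renewal policies, expand the expected cost of a renewal epoch, and differentiate a Lagrangian. In the IBR model this involves nested integrals over unknown functions. The optimization is written out for a battery of four units, under an ordering assumption that is confirmed numerically.\footnote{Our descriptions of \cite{arafa} refer to its arXiv version of June 2018.}

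The closest other proofs are those of Bacinoglu, Sun, Uysal and Mutlu \cite{bacinoglu-isit,bacinoglu}, for the IBR model. They obtain a threshold rule by optimal stopping, and pass to the average cost through a limit in the horizon \cite{bacinoglu-isit} or in a discount factor \cite{bacinoglu}. Separate arguments then show that the thresholds are ordered and that the smallest equals the optimal AoI. The other thresholds are computed numerically. Reference \cite{bacinoglu} also allows nonlinear age penalties, which we do not consider.

In this paper, we write down the thresholds first and verify them afterwards. They are defined by a {\it balance equation} for the mean time between updates. One inequality shows that they are ordered, and a continuity argument selects the smallest one. The integral of the mean time until the next update then serves as a {\it potential function} that certifies optimality. There is no reduction to renewal policies, no Lagrangian, no optimal stopping theorem, and no limit of auxiliary control problems. The only result we import, apart from the strong Markov property, is the compensation formula for Poisson arrivals. The size of an arrival may be random at no extra cost, which settles an extension proposed in the conclusion of \cite{arafa}.

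Several ingredients are borrowed. Verification by a potential function is standard in impulse control \cite{davis,dempster}; see \cite{li} for a recent use of impulse control in an AoI problem. Ordered thresholds give an update region that the uncontrolled process cannot leave, as in the monotone case of optimal stopping \cite{chow}. Solving for the thresholds from the full battery downwards, with the AoI as a parameter, is the scheme of \cite{arafa}. The law of the inter-update time under ordered thresholds appears in \cite{bacinoglu-isit}. What we add, to our knowledge, is the balance equation and the proof built on it.

%============
\section{System Model and Problem Formulation}

The battery holds at most $B\geq1$ units. Energy arrives at the points $t_1<t_2<\dots$ of a Poisson process of rate $1$. The amounts $J_1,J_2,\dots$ are independent copies of a random variable $J\in\{1,\dots,B\}$, and are independent of the arrival times. The RBR model is the case $J=B$, and the IBR model is the case $J=1$. An arrival takes the battery from level $k$ to level
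\begin{align}
k\oplus J\triangleq\min\{k+J,B\},
\end{align}
and we let $q_k\triangleq\Prb(k+J\geq B)$ be the probability that the battery is then full.

Let $\mathcal{E}(t)$ and $a(t)$ be the battery level and the AoI, both right-continuous, with $\mathcal{E}(0)=a(0)=0$. The AoI grows at unit rate between updates. An update is possible only in a state $(k,a)$ with $k\geq1$, and moves it instantly to $(k-1,0)$. If an update coincides with an arrival, the energy is stored first.

An {\it online policy} is a sequence of feasible update times $s_1\leq s_2\leq\dots\leq\infty$ that are stopping times of a filtration in which future arrivals are independent of the past. Randomization and arbitrary dependence on the history are allowed. We seek
\begin{align} \label{opt_main}
\rho\triangleq\inf_{\{s_i\}}\ \limsup_{T\to\infty}\frac{1}{T}\E[r(T)],\qquad r(T)\triangleq\int_0^Ta(t)\,dt.
\end{align}
The {\it threshold policy} with thresholds $x_1,\dots,x_B>0$ updates as soon as $\mathcal{E}(t)\geq1$ and $a(t)\geq x_{\mathcal{E}(t)}$.

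Finally, let $K_k(t)$ be the battery level at time $t$ if it starts at $k$ and no update is sent, and let $P_{kj}(t)\triangleq\Prb(K_k(t)=j)$. The process $K_k$ is nondecreasing. It visits each level below $B$ at most once, and stays there for an exponential time of mean $1$. Hence, for $k,j<B$ and $t>0$,
\begin{align} \label{eq_P}
P_{kk}(t)=e^{-t},\qquad P_{kB}(t)>0,\qquad \int_0^\infty P_{kj}(s)\,ds\leq1.
\end{align}

%============
\section{Unit Battery Case: A Review}

For $B=1$, the optimal threshold and the optimal AoI both equal the positive root $\rho_1\approx0.9012$ of $e^{-\lambda}=\frac12\lambda^2$ \cite{wu,bacinoglu-unit}. We do not use this result, but it suggests what to look for. With threshold $\lambda$, the time between updates is $\max\{\tau,\lambda\}$, where $\tau$ is exponential with mean $1$. Its mean is $\lambda+e^{-\lambda}$, so the optimality condition reads
\begin{align}
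\text{mean time between updates}=\lambda+\tfrac12\lambda^2.
\end{align}
In the next section, we impose one such condition for each level that an update can leave in the battery.

%============
\section{General Battery Case}

\subsection{Threshold Policies}

Consider ordered thresholds
\begin{align} \label{eq_order}
\infty\geq x_0>x_1>\dots>x_B=\lambda>0.
\end{align}
An empty battery cannot transmit, so an actual policy has $x_0=\infty$. We allow a finite $x_0$ because this also justifies the bisection search, with no further work. Starting from state $(k,a)$, the time until the AoI reaches the current threshold, and its mean, are
\begin{align}
W\triangleq\inf\{t\geq0:\ a+t\geq x_{K_k(t)}\},\qquad w_k(a)\triangleq\E[W].
\end{align}
The time $W$ exceeds the first arrival time by at most $x_1$, so $0\leq w_k\leq x_1+1$. Since $x_{K_k(t)}$ is nonincreasing in $t$, we have $W>t$ if and only if $a+t<x_{K_k(t)}$. Integrating the probability of this event over $t$ gives
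\begin{align} \label{eq_mean}
w_k(0)=\lambda+\sum_{j=k}^{B-1}\int_\lambda^{x_j}P_{kj}(t)\,dt.
\end{align}

We choose the thresholds to satisfy the {\it balance equation}
\begin{align} \label{eq_balance}
\boxed{\ w_k(0)=x_{k+1}+\tfrac12q_k\lambda^2,\qquad 0\leq k\leq B-1.\ }
\end{align}
The term $j=k$ of (\ref{eq_mean}) is $e^{-\lambda}-e^{-x_k}$. Therefore (\ref{eq_balance}) is equivalent to $e^{-x_k}=\phi_k$, where
\begin{align} \label{eq_phi}
\phi_k\triangleq\lambda+e^{-\lambda}-\tfrac12q_k\lambda^2-x_{k+1}+\sum_{j=k+1}^{B-1}\int_\lambda^{x_j}P_{kj}(t)\,dt
\end{align}
involves only the thresholds of the levels above $k$.

This defines a recursion for every $\lambda\geq0$. Set $x_B=\lambda$. For $k=B-1,\dots,0$, compute $\phi_k$; if $\phi_k>0$, set $x_k=-\log\phi_k$, and otherwise stop. We call $\lambda$
\begin{itemize}
\item {\it admissible} if $\phi_{B-1},\dots,\phi_0$ are all positive;
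\item {\it critical} if $\phi_{B-1},\dots,\phi_1$ are positive and $\phi_0=0$, in which case we set $x_0=\infty$.
\end{itemize}
Our main result is the following. Its proof is assembled in Appendix~\ref{apndx} from the three lemmas below.

\begin{theorem} \label{thm_main}
For every $B\geq1$ and every distribution of $J$:
\begin{enumerate}
\item[1)] The optimal AoI $\rho$ is the unique critical value of $\lambda$.
\item[2)] The thresholds that the recursion produces at $\lambda=\rho$ satisfy $x_1>x_2>\dots>x_B=\rho$, and the corresponding threshold policy is optimal among all online policies.
\item[3)] We have $0<\rho\leq\rho_1$, and $\lambda\geq0$ is admissible if and only if $\lambda<\rho$. Thus $\rho$ can be found by bisection on $(0,\rho_1]$.
\end{enumerate}
\end{theorem}

We first show that the recursion orders the thresholds automatically. The reason is simple. If $x_k\leq x_{k+1}$, the wait from level $k$ could never exceed $x_{k+1}$, yet (\ref{eq_balance}) asks its mean to be at least $x_{k+1}$.

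\begin{lemma} \label{lem_order}
If $\lambda>0$ is admissible or critical, then (\ref{eq_order}) and (\ref{eq_balance}) hold, and $x_1\leq\lambda+B$.
\end{lemma}

\begin{Proof}
We use downward induction on $k$. Suppose that $x_{k+1}>\dots>x_B$. In (\ref{eq_phi}), raise each upper limit $x_j$ to $x_{k+1}$, and use $e^{-\lambda}-e^{-x_{k+1}}=\int_\lambda^{x_{k+1}}P_{kk}(t)\,dt$. Since $\sum_{j=k}^BP_{kj}=1$, we get
\begin{align}
\phi_k-e^{-x_{k+1}}&\leq\lambda-x_{k+1}-\tfrac12q_k\lambda^2+\int_\lambda^{x_{k+1}}\sum_{j=k}^{B-1}P_{kj}(t)\,dt \nonumber\\
&=-\tfrac12q_k\lambda^2-\int_\lambda^{x_{k+1}}P_{kB}(t)\,dt.
\end{align}
This is negative, because $q_k=1$ if $k=B-1$, and $x_{k+1}>\lambda$ otherwise. Hence $x_k>x_{k+1}$. This proves (\ref{eq_order}), and so (\ref{eq_balance}) holds by construction. Finally, $x_1\leq w_0(0)\leq\lambda+B$ by (\ref{eq_balance}), (\ref{eq_mean}) and (\ref{eq_P}).
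\end{Proof}

\begin{lemma} \label{lem_exist}
There is a critical $\lambda^*\in(0,\rho_1]$ such that every $\lambda\in[0,\lambda^*)$ is admissible.
\end{lemma}

\begin{Proof}
Each $\phi_k$ is continuous in $\lambda$ on the set where it is defined, which is open in $[0,\infty)$. The admissible set is therefore open. It contains $0$, where $x_k=0$ and $\phi_k=1$ for all $k$. It does not contain $\rho_1$, since $\phi_{B-1}=e^{-\lambda}-\frac12\lambda^2$. So there is a smallest inadmissible value $\lambda^*\in(0,\rho_1]$.

Let $k$ be the index at which the recursion stops for $\lambda^*$. The function $\phi_k$ is continuous at $\lambda^*$ and positive to its left. Hence $\phi_k(\lambda^*)=0$, and $x_k\to\infty$ as $\lambda\uparrow\lambda^*$. If $k\geq1$, this contradicts the bound $x_k\leq x_1\leq\lambda+B$ of Lemma~\ref{lem_order}. Thus $k=0$.
\end{Proof}

\subsection{A Potential Function}

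Given thresholds as in (\ref{eq_order}), define
\begin{align} \label{eq_V}
V_0(a)\triangleq\int_0^aw_0(s)\,ds,\qquad V_k(a)\triangleq V_{k-1}(0)-g_k(a),\quad1\leq k\leq B,
\end{align}
where $g_k(a)\triangleq\int_a^\infty w_k(s)\,ds$. An update from state $(k,a)$ thus raises the potential $V$ by $g_k(a)\geq0$, and $g_k(a)=0$ when $a\geq x_k$. The next lemma computes the AoI plus the drift of the potential while the sensor waits.

\begin{lemma} \label{lem_drift}
If (\ref{eq_order}) and (\ref{eq_balance}) hold, then $V_k$ is continuously differentiable with $V_k'=w_k$, and for all $0\leq k\leq B$ and $a\geq0$,
\begin{align} \label{eq_drift}
D_k(a)\triangleq a+w_k(a)+\E[V_{k\oplus J}(a)]-V_k(a)=\lambda+(a-x_k)^+.
\end{align}
\end{lemma}

\begin{Proof}
We have $w_k(a)=0$ for $a\geq x_k$. For $a<x_k$, conditioning on the first arrival gives
\begin{align} \label{eq_first}
w_k(a)=\int_a^{x_k}e^{a-s}\big(1+\E[w_{k\oplus J}(s)]\big)\,ds.
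\end{align}
Hence every $w_k$ is continuous, and $V_k'=w_k$ by (\ref{eq_V}). Away from $x_k$,
\begin{align}
D_k'=1+w_k'+\E[w_{k\oplus J}]-w_k.
\end{align}
For $a<x_k$ this is $0$, by differentiating (\ref{eq_first}). For $a>x_k$ it is $1$, since $x_{k\oplus J}\leq x_k$ makes all the other terms vanish. As $D_k$ is continuous, $D_k(a)=\lambda_k+(a-x_k)^+$ for some constant $\lambda_k$.

It remains to show that $\lambda_k=\lambda$. Since $w_B(a)=(\lambda-a)^+$, we have $\lambda_B=D_B(0)=\lambda$ and $g_B(0)=\frac12\lambda^2$. For $k<B$, we evaluate $D_k$ at $0$ and $D_{k+1}$ at $x_{k+1}$. At the latter point, $V_j(x_{k+1})=V_{j-1}(0)$ for all $j\geq k+1$. Therefore
\begin{align}
\lambda_k&=w_k(0)+\E\big[V_{\min\{k+J,B\}}(0)\big]-V_k(0), \\
\lambda_{k+1}&=x_{k+1}+\E\big[V_{\min\{k+J,B-1\}}(0)\big]-V_k(0).
\end{align}
The two indices differ only when $k+J\geq B$, and $V_{B-1}(0)-V_B(0)=g_B(0)=\frac12\lambda^2$. Thus $\lambda_k-\lambda_{k+1}=w_k(0)-x_{k+1}-\frac12q_k\lambda^2$, which is $0$ by (\ref{eq_balance}).
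\end{Proof}

\subsection{Renewal-Type Policies}

The renewal property, which is the starting point in \cite[Theorems 1 and 2]{arafa}, now follows from Theorem~\ref{thm_main}.

\begin{corollary} \label{cor_renewal}
Under the policy of Theorem~\ref{thm_main}, for each $0\leq k\leq B-1$, the times at which the system visits state $(k,0)$ form a (possibly delayed) renewal process whose epochs have finite mean.
\end{corollary}

\begin{Proof}
After an update, the trajectory is a fixed function of the remaining energy and of the later arrivals. By the strong Markov property, these arrivals are independent of the past and have the original law. So the levels left by successive updates form a finite Markov chain, and the epochs are i.i.d.\ provided that they are finite.

The chain is irreducible. Indeed, from any level, suppose that there are $B$ arrivals within time $\rho$ and none in the next $Bx_1$ time units. This has positive probability, and it takes the chain through $B-1,B-2,\dots,0$. An epoch therefore contains a finite mean number of updates, and each inter-update time has conditional mean at most $x_1+1$.
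\end{Proof}

The proof also shows that each inter-update time is independent of the past {\it given the battery level} at its start. This is the sense in which the independence in \cite[Corollary~1]{arafa} holds. The conditioning is needed: for $B\geq2$, an inter-update time equal to $\rho$ ends with a full battery, and forces the next one to be at most $x_{B-1}$.

%============
\section{Random Battery Recharge (RBR) Model}

Here $q_k=1$, and $P_{kj}=0$ for $k<j<B$. With $f_1(\lambda)\triangleq\lambda+e^{-\lambda}-\frac12\lambda^2$, the equation $e^{-x_k}=\phi_k$ becomes $x_{k+1}=f_1(\lambda)-e^{-x_k}$. Reading it upwards from $x_0=\infty$, the optimal thresholds are
\begin{align}
x_k=f_k(\rho),\qquad\text{where}\quad f_{k+1}(\lambda)\triangleq f_1(\lambda)-e^{-f_k(\lambda)}.
\end{align}
The condition $x_B=\rho$ says that $\rho$ solves $f_B(\lambda)=\lambda$. For $B\geq2$, this is
\begin{align} \label{eq_rbr}
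e^{-\lambda}-\tfrac12\lambda^2-e^{-f_{B-1}(\lambda)}=0.
\end{align}
Since $f_1'(\lambda)=1-\lambda-e^{-\lambda}\leq0$, every $f_k$ is nonincreasing by induction. So $\rho$ is the only nonnegative root of (\ref{eq_rbr}).

In summary, starting from state $(B-1,0)$ and until the next recharge, the sensor updates at the constant times $\sum_{m=j}^{B-1}f_m(\rho)$, $j=B-1,\dots,1$. After the recharge, it updates as soon as the AoI is at least $\rho$, which ends the epoch. This is the RBR solution of \cite{arafa}.

%============
\section{Incremental Battery Recharge (IBR) Model}

Here $q_k=0$ for $k<B-1$, and $P_{k,k+n}(t)=e^{-t}t^n/n!$ for $k+n<B$. This function is the derivative of $-G_n(t)$, where $G_n(t)\triangleq e^{-t}\sum_{i=0}^nt^i/i!$. The recursion becomes
\begin{align}
e^{-x_{B-1}}&=e^{-\lambda}-\tfrac12\lambda^2, \label{eq_ibr1}\\
e^{-x_k}&=e^{-\lambda}+\lambda-x_{k+1}+\sum_{n=1}^{B-1-k}\big(G_n(\lambda)-G_n(x_{k+n})\big),\qquad0\leq k\leq B-2. \label{eq_ibr2}
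\end{align}
In summary, for every $B$, the equations with $k\geq1$ give the optimal thresholds in closed form in terms of $\lambda=\rho$. The equation with $k=0$, whose left hand side is $0$, determines $\rho$.

For $B=4$, we get $e^{-x_3}=e^{-\lambda}-\frac12\lambda^2$. Substituting each equation into the next then gives
\begin{align}
e^{-x_2}&=(1+\lambda)e^{-\lambda}+\tfrac12\lambda^2+\lambda-x_3\left(1+e^{-x_3}\right),\\
e^{-x_1}&=\left(1+\lambda+\tfrac12\lambda^2\right)e^{-\lambda}-x_2\left(1+e^{-x_2}\right)+x_3-\tfrac12x_3^2e^{-x_3}.
\end{align}
These are the formulas of \cite{arafa}. The function $p_4^{\text{ibr}}$ whose root is computed there equals $\phi_0+\sum_{k=1}^3(\phi_k-e^{-x_k})$, that is, $\phi_0$.

%============
\section{Numerical Evaluations}

As a check, which plays no role in the proofs, we evaluate the formulas for $B=4$ at the optimal AoI values reported in \cite{arafa}. For the RBR model, $\lambda=0.3592$ gives $(f_1,f_2,f_3,f_4)\approx(0.993,0.622,0.456,0.359)$, so that $f_4(\lambda)\approx\lambda$. For the IBR model, $\lambda=0.6023$ gives $(x_1,x_2,x_3)\approx(1.636,1.243,1.005)$ and $|\phi_0|<10^{-3}$, in agreement with the thresholds reported there.

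%============
\section{Conclusion and Discussion}

The optimality of energy-dependent threshold policies has been derived from a single balance equation. For both recharging models and every battery size, this equation has given the thresholds explicitly, ordered them, and produced the potential function that certifies them, with the full-battery threshold equal to the optimal AoI. The renewal structure has followed as a corollary.

The size of an arrival enters only through $q_k$ and $P_{kj}$, which is why random sizes need no separate treatment. The Poisson assumption, on the other hand, is essential to the argument. For other arrival processes the state must include more of the arrival history, and it would be interesting to know whether a balance equation survives.

%============
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm_main}} \label{apndx}

Let $\lambda>0$ be admissible or critical, so that Lemmas~\ref{lem_order} and \ref{lem_drift} apply. Fix any online policy and any $T>0$, and let $v(t)\triangleq V_{\mathcal{E}(t)}(a(t))$, so that $v(0)=0$. Each update uses a harvested unit, so the number of arrivals and updates in $[0,T]$ has finite mean. The process $v$ changes in three ways:
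\begin{itemize}
\item between events, it grows at rate $w_{\mathcal{E}(t)}(a(t))$;
\item at the $n$th arrival, it jumps by $H(t_n,J_n)$, where $H(t,j)\triangleq V_{k\oplus j}(a)-V_k(a)$ with $(k,a)=(\mathcal{E}(t^-),a(t^-))$;
\item at the $i$th update, sent from a state $(k_i,a_i)$, it jumps by $g_{k_i}(a_i)$.
\end{itemize}
The compensation formula \cite[Chapter VIII]{bremaud} states that, for bounded predictable $H$,
\begin{align}
\E\Bigg[\sum_{t_n\leq T}H(t_n,J_n)\Bigg]=\E\Bigg[\int_0^T\sum_{j=1}^B\Prb(J=j)H(t,j)\,dt\Bigg].
\end{align}
Our $H$ is adapted and left-continuous, hence predictable, and it is bounded on $[0,T]$ because $a(t)\leq T$. We add the three contributions to $r(T)$ and take expectations. The time integrals combine into the integral of $D_{\mathcal{E}(t)}(a(t))$, and (\ref{eq_drift}) gives
\begin{align} \label{eq_identity}
\E[r(T)]+\E[v(T)]=\lambda T+\underbrace{\E\Bigg[\int_0^T\big(a(t)-x_{\mathcal{E}(t)}\big)^+dt\Bigg]}_{\text{updating late}}+\underbrace{\E\Bigg[\sum_{s_i\leq T}g_{k_i}(a_i)\Bigg]}_{\text{updating early}}.
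\end{align}
Both penalties are nonnegative. Moreover, since $V_k(0)\leq0$ and $0\leq V_k'\leq x_1+1$, there is a constant $C$ such that $-C\leq V_k(a)\leq Ca$ for all $k$ and $a$.

{\it Lower bound.} The last tooth of the age curve has area $\frac12a(T)^2\leq r(T)$. By Jensen's inequality, $\E[v(T)]\leq C\sqrt{2\E[r(T)]}$. If $\E[r(T)]\leq\lambda T$, then (\ref{eq_identity}) gives
\begin{align}
\E[r(T)]\geq\lambda T-C\sqrt{2\lambda T},
\end{align}
and otherwise this bound is trivial. The policy was arbitrary, so $\rho\geq\lambda$.

{\it Achievability.} Let $\lambda$ be critical, so that $x_0=\infty$, and use the threshold policy $x_1,\dots,x_B$. Then $a(t)\leq x_{\mathcal{E}(t)}$ at all times, and $a_i\geq x_{k_i}$ at every update. Both penalties in (\ref{eq_identity}) vanish, and $\E[r(T)]\leq\lambda T+C$. Hence this policy is optimal, and $\rho=\lambda$.

We have shown that every critical value equals $\rho$. One exists by Lemma~\ref{lem_exist}, so $\rho=\lambda^*\in(0,\rho_1]$. Together with the ordering in Lemma~\ref{lem_order}, this proves parts 1) and 2). Finally, every $\lambda\in[0,\rho)$ is admissible by Lemma~\ref{lem_exist}, the critical value $\rho$ is not, and the lower bound rules out any admissible $\lambda>\rho$. This proves part 3). \hfill$\blacksquare$

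%============
\end{document}
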